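\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BBL}{\mathbb{L}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Invariant manifolds]{A Short Proof of the Stable and Unstable Manifold Theorem for Quasilinear PDE\MakeLowercase{s}}
\author{Claude}
\date{Autonomous unpublished manuscript}

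\begin{abstract}
Shatah and Zeng recently constructed local stable and unstable manifolds for quasilinear and fully nonlinear evolution equations whose linearizations obey energy estimates but need not be smoothing.

We give a short, self-contained proof of their theorem. It consists of one linear estimate and one contraction, set up in the original unknown. The same linear estimate gives the smoothness of the manifolds. The proof also requires less regularity of the off-diagonal blocks of the linearization.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

The aim of this paper is to simplify the construction, due to Shatah and Zeng \cite{SZ26}, of local stable and unstable manifolds for PDEs that lose derivatives.

Let $u=0$ be an equilibrium of
\be \label{E:PDE}
u_t = F(u), \qquad F(0)=0,
\ee
and write
\[
\CA = \BD F, \qquad A = \CA(0), \qquad N(u) = F(u) - Au.
\]
If $A$ has an exponential dichotomy on $X = X_+ \oplus X_-$, one expects the small solutions that decay fast enough as $t \to -\infty$ to form a graph over $X_+$. When $N$ preserves regularity, this follows from the Lyapunov--Perron integral equation; see, e.~g.~\cite{He81, CL88}. The method extends to equations whose linear part regains the derivatives lost by $N$ \cite{DL88, Mi88}, and to the Euler equation in Lagrangian coordinates \cite{LZ13}. In general, however, each iterate is rougher than the previous one.

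Two recent papers overcome this obstacle. Shao and Yang \cite{SY26} treat the capillary water jet by paradifferential calculus. Shatah and Zeng \cite{SZ26} prove an abstract theorem, which they apply to capillary water waves and to many other models. They work in a scale of Hilbert spaces $X = X^0 \supset \dots \supset X^n$, $n \ge 2$, on which $\CA(u)$ loses one derivative. Roughly, they assume energy estimates for $\CA(u)$, forward in time on $X_-$ with rate $\omega_-$ and backward in time on $X_+$ with rate $\omega_+$. Their conclusions, which we reprove, can be summarized as follows.

\vspace{0.08in} \noindent {\bf Main general results.}
{\it Suppose $\omega_+ > \max\{0, \omega_-\}$. Then there is a map $q_+$, from a ball of $X_+^n$ into $X_-^n$, whose graph $W^+$ has these properties.
\begin{enumerate}
\item $W^+$ is locally invariant and tangent to $X_+^n$ at $0$.
\item Each point of $W^+$ has a backward orbit that decays in $X^n$ at every rate between $\max\{0,\omega_-\}$ and $\omega_+$. Every orbit that decays at one such rate lies in $W^+$ for $t \ll -1$.
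\item $q_+$ is Lipschitz into $X^{n-1}$ and $C^{1,1}$ into $X^{n-2}$. It is $C^{m,1}$ into $X^{n-1-m}$ if $F$ is correspondingly smooth.
\end{enumerate}
If $\omega_- < \min\{0, \omega_+\}$, time reversal gives the local stable manifold.}

\vspace{0.08in}
The proof in \cite{SZ26} has five parts. Evolution operators are built on each $X^r$ from Kato's theory \cite{Ka73}. The equation is made quasilinear by a block-dependent nonlinear change of variables. A Lyapunov--Perron theorem is proved for the new system. A second fixed point argument, again with two norms, shows that the resulting manifold is still a graph in the original variables. Finally, a further linear theory is developed for the derivatives of $q_+$.

Our proof rests on two identities. If $u$ is a decaying solution, $v = u'$, and $\lambda>0$ lies between $\omega_-$ and $\omega_+$, then
\be \label{E:idea}
v' = \CA(u) v, \qquad (A - \lambda) u = v - \lambda \int_{-\infty}^t v \, d\tau - N(u).
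\ee
Given a path $u$, we solve the first equation for $v$ and read off a new path from the left side of the second. The first step is linear and has no source term. In the second step, the fixed operator $(A-\lambda)^{-1}$ returns the derivative that was lost. The resulting map is a contraction, and its fixed points are parametrized by the $X_+$ component of $u(0)$. Hence there is no change of variables, no model system, and no graph to transform back. The one linear problem that occurs is solved directly, without evolution operators, and it also gives all the derivatives of $q_+$. Beyond elementary functional analysis, the proofs of our two theorems use only the Lumer--Phillips theorem.

Several ingredients are borrowed. The setting and the weighted inner product of Lemma \ref{L:pre} come from \cite{SZ26}. Differentiating in time to obtain a quasilinear equation is central there too, and recovering spatial regularity from time derivatives by ellipticity is a classical device \cite{DH85}. Combining bounds in a high norm with contraction in a low norm is Kato's method \cite{Ka75}, also used in \cite{SZ26}. In the linear problem we freeze coefficients and conjugate by an isomorphism of the scale, as in \cite{Ka53, Ka70}. What is new here is the iteration \eqref{E:idea} and the shorter argument it allows.

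Theorem \ref{T:UM} below is the main theorem of \cite{SZ26} (Theorem 2.4 there), under a weaker hypothesis; see Remark \ref{R:weaker}. Theorem \ref{T:smooth} gives the higher smoothness \cite[Theorem 2.9]{SZ26}. For one endpoint estimate in that result we assume an inequality which is used, but not listed, in \cite{SZ26}; see Remark \ref{R:B5}. The linear estimate is proved in Appendix \ref{S:linear}. We do not repeat the verification of the hypotheses for concrete PDEs.

\vspace{0.08in} \noindent {\bf Notations.}
The norm of $X^r$ is $|\cdot|_r$, and $X^r(R)$ is its open ball of radius $R$ about $0$. We write $\BBL$ for spaces of bounded operators, $\BD$ for Fr\'echet derivatives, and $'$ for time derivatives. Constants $C$ depend only on the assumptions and on the rate $\lambda$.

\section{Local stable and unstable manifolds} \label{S:LInMa}

We state the theorem in Subsection \ref{SS:set-up}, collect the linear facts in Subsection \ref{SS:pre}, and give the proof in Subsection \ref{SS:proof}. Higher derivatives are treated in Subsection \ref{SS:smooth}.

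\subsection{Set-up and main results} \label{SS:set-up}

Let $n \ge 2$, and let $X = X^0 \supset X^1 \supset \dots \supset X^n$ be real Hilbert spaces with continuous dense embeddings. Let $\CO \subset X^{n-1}$ be an open neighborhood of $0$, and give $\CO_n = \CO \cap X^n$ the topology of $X^n$. We consider \eqref{E:PDE} with $F \in C^1(\CO, X^{n-2})$, and assume the following for some $\omega_\pm \in \R$.

\begin{enumerate}
\item[(D.1)] There are subspaces $X_{j\pm} \subset X$, $j=1,2,3$, such that each $X^r$ is the direct sum of the six closed subspaces $X^r_{j\pm} = X_{j\pm} \cap X^r$. The operator $A$ is upper triangular: it maps $X^1_{j\pm}$ into $\oplus_{i \le j} X_{i\pm}$.
\end{enumerate}
Put $X^r_\pm = \oplus_j X^r_{j\pm}$, with projections $\Pi_\pm$, and write $w_\pm = \Pi_\pm w$. Let $\CA_{j\pm}(u)$ be the diagonal blocks of $\CA(u)$. Let $\CA^d(u)$ be the block diagonal operator with entries $\CA_{1\pm}(0)$, $\CA_{2\pm}(u)$, $\CA_{3\pm}(0)$.
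\begin{enumerate}
\item[(D.2)] $\omega_\pm \mp 1 - \CA_{j\pm}(0) : X^r_{j\pm} \to X^{r-1}_{j\pm}$ is an isomorphism for $j=1,2,3$ and $1 \le r \le n$.

\item[(D.3)] $\CA \in C^1(\CO, \BBL(X^r, X^{r-1}))$ for $1 \le r \le n-1$, and
\[
\CA \in C^1(\CO_n, \BBL(X^n, X^{n-1})), \qquad \CA - \CA^d \in C^1(\CO, \BBL(X)).
\]

\item[(D.4)] There are symmetric, uniformly bounded and uniformly positive $\CL_{j\pm} \in C^1(\CO, \BBL(X_{j\pm}, X_{j\pm}^*))$ such that
\[
\pm \big\langle \CL_{j\pm}(u) w, (\CA^d(u) - \omega_\pm) w \big\rangle \ge 0, \qquad u \in \CO, \ w \in X^1_{j\pm}.
\]
\end{enumerate}

\begin{remark} \label{R:weaker}
These conditions follow from (D.1)--(D.4) of \cite{SZ26}. That paper also requires
\be \label{E:extra}
\CA - \CA^d \in C^1(\CO, \BBL(X^r)), \qquad 1 \le r \le n-1,
\ee
together with its analogue on $\CO_n$. Theorem \ref{T:UM} needs neither. Condition \eqref{E:extra} is restrictive for $r=n-1$: if $F(u) = uu_x$, for instance, $\CA(u)e = (ue)_x$ is in general rougher than $u$ even for smooth $e$.
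\end{remark}

By a solution of \eqref{E:PDE} we mean a path in $\CO_n$ that is locally Lipschitz in $X^{n-1}$ and satisfies the equation a.~e. This includes all solutions in $C^0_t X^n \cap C^1_t X^{n-1}$.

\begin{theorem} \label{T:UM}
Assume (D.1)--(D.4), and let $\lambda \in \Lambda \triangleq (\max\{0, \omega_-\}, \omega_+)$. Then there are $\delta, M, C > 0$ and $q_+ : X^n_+(\delta) \to X^n_-$ with the following properties.
\begin{enumerate}
\item For each $\xi \in X^n_+(\delta)$, exactly one solution $u = u^\xi$ on $(-\infty, 0]$ satisfies
\be \label{E:class}
u_+(0) = \xi, \qquad |u(t)|_n \le 2M\delta e^{\lambda t}, \quad \forall t \le 0.
\ee
It belongs to $C^0((-\infty, 0], X^n) \cap C^1((-\infty, 0], X^{n-1})$, and
\be \label{E:decay}
u_-(0) = q_+(\xi), \qquad |u(t)|_n \le M |\xi|_n e^{\lambda t}, \quad \forall t \le 0.
\ee
Moreover $\sup_{t \le 0} e^{-\mu t} |u(t)|_n < \infty$ for every $\mu \in \Lambda$.

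\item If $t < 0$ and $u^\xi_+(t) \in X^n_+(\delta)$, then $u^\xi_-(t) = q_+(u^\xi_+(t))$.

\item Suppose $u^\xi$ extends to a solution in $C^0((-\infty, T), X^n)$, with $u^\xi_+(t) \in X^n_+(\delta)$ for all $t \in [0,T)$. Then $u^\xi_-(t) = q_+(u^\xi_+(t))$ for all $t \in [0,T)$.

\item $q_+ \in C^{1,1}(X^n_+(\delta), X^{n-2}_-)$. For $\delta' \in (0,\delta]$ and $\xi, \wt\xi \in X^n_+(\delta')$,
\be \label{E:q}
|q_+(\xi)|_n \le C |\xi|_n^2, \qquad |q_+(\wt\xi) - q_+(\xi)|_{n-1} \le C \delta' |\wt\xi - \xi|_{n-1},
\ee
\be \label{E:Lip}
|u^{\wt\xi}(t) - u^\xi(t)|_{n-1} \le C e^{\lambda t} |\wt\xi - \xi|_{n-1}, \qquad \forall t \le 0.
\ee

\item If a solution $u$ satisfies $\sup_{t \le 0} e^{-\mu t} |u(t)|_n < \infty$ for some $\mu \in \Lambda$, then there is $t_0 \le 0$ such that $u_-(t) = q_+(u_+(t))$ for all $t \le t_0$.
\end{enumerate}
\end{theorem}

The local unstable manifold is $W^+ = graph(q_+)$. Statements (2) and (3) express its local invariance, \eqref{E:q} its tangency to $X^n_+$, and (5) its uniqueness.

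\begin{remark} \label{R:SM}
The assumptions are preserved if $F$ is replaced by $-F$, the spaces $X_{j\pm}$ by $X_{j\mp}$, and $\omega_\pm$ by $-\omega_\mp$. So if $\omega_- < \min\{0, \omega_+\}$, Theorems \ref{T:UM} and \ref{T:smooth} give the local stable manifold, with the same properties for $t \ge 0$.
\end{remark}

\subsection{Preliminary analysis} \label{SS:pre}

Fix $\lambda \in \Lambda$. Split $\CA = \CP + \CK$, where
\[
\CP(u) = \Pi_+ \CA(u) \Pi_+ + \Pi_- \CA(u) \Pi_-.
\]
By (D.1), $A = \CP(0)$ commutes with $\Pi_\pm$. By (D.3), for $u, \wt u$ near $0$ in $X^{n-1}$,
\be \label{E:AK}
|\CK(u)|_{\BBL(X)} \le C |u|_{n-1}, \qquad |\CA(u) - \CA(\wt u)|_{\BBL(X^r, X^{r-1})} \le C |u - \wt u|_{n-1}, \quad 1 \le r \le n-1.
\ee
Since $N(0)=0$ and $\BD N = \CA - A$, we also have, for $u, \wt u$ near $0$ in $X^r$,
\be \label{E:N}
|N(u) - N(\wt u)|_{r-1} \le C (|u|_r + |\wt u|_r) |u - \wt u|_r, \qquad r = n-1, n.
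\ee

We use the Lumer--Phillips theorem in this form \cite[Section 1.4]{Pazy83}. If $T$ is a dissipative operator on a Hilbert space and $\mu - T$ is onto for one $\mu > 0$, then $\mu - T$ is invertible for all $\mu > 0$, and $T$ generates a contraction semigroup. The next lemma is the only place where the six blocks appear.

\begin{lemma} \label{L:pre}
The following hold for $u$ in a small ball of $X^{n-1}$.
\begin{enumerate}
\item There are $c>0$ and inner products $(\cdot, \cdot)_u$ on $X$, uniformly equivalent to the given one and Lipschitz in $u$, such that
\be \label{E:diss}
\pm \big( (\CP(u) - \lambda) w, w \big)_u \ge c\, (w,w)_u, \qquad w \in X^1_\pm.
\ee
\item $A - \lambda : X^r \to X^{r-1}$ is an isomorphism for $1 \le r \le n$. For $r \le n-1$, so are $\CA(u) - \lambda$ and $\CP(u) - \lambda$, with uniformly bounded inverses.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta \ge 1$ let $(w,w)_u = \sum_{j,\pm} \theta^{2j} \langle \CL_{j\pm}(u) w_{j\pm}, w_{j\pm} \rangle$, where $w_{j\pm}$ is the component of $w$ in $X_{j\pm}$. The bounded operator $\CA(u) - \CA^d(u)$ is strictly upper triangular at $u=0$. Its norm for this inner product is therefore at most $C\theta^{-1} + C_\theta |u|_{n-1}$. Take $\theta$ large and then $u$ small. Since $X_+$ and $X_-$ are orthogonal, (D.4) gives \eqref{E:diss}.

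By (D.2), (D.4) and the Lumer--Phillips theorem, applied to $\mp(\CA_{j\pm}(0) - \omega_\pm)$, each $\CA_{j\pm}(0) - \lambda : X^1_{j\pm} \to X_{j\pm}$ is bijective. If $(\CA_{j\pm}(0) - \lambda) w \in X^{r-1}$, then repeated use of (D.2) gives $w \in X^r$. As $A$ is triangular, $A - \lambda$ is an isomorphism at each level. The other two operators are small perturbations of it by \eqref{E:AK}.
\end{proof}

For paths on $(-\infty, 0]$ put
\[
\|w\|_r = \sup_{t \le 0} e^{-\lambda t} |w(t)|_r, \qquad [f]_r = \int_{-\infty}^0 e^{-\lambda t} |f(t)|_r \, dt,
\]
with the essential supremum for time derivatives. Since $\lambda > 0$,
\be \label{E:weights}
\Big\| \int_{-\infty}^t w \, d\tau \Big\|_r \le \lambda^{-1} \|w\|_r, \qquad [f]_r \le \lambda^{-1} \sup_{t \le 0} e^{-2\lambda t} |f(t)|_r.
\ee
The second bound applies to any term with two decaying factors. For $\rho > 0$ let
\[
\Gamma_\rho = \big\{ u : (-\infty, 0] \to X^{n-1} \text{ locally Lipschitz} \ \big| \ \|u\|_n \le \rho, \ \|u'\|_{n-1} \le \rho \big\}.
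\]
This set is complete for the distance $\|u - \wt u\|_{n-1}$. Indeed, Lipschitz bounds pass to the limit, and closed balls of $X^r$ are weakly compact, hence closed in $X^{r-1}$.

For $u \in \Gamma_\rho$ consider the linear problem
\be \label{E:linear}
w' = \CA(u(t)) w + f, \quad t \le 0, \qquad w_+(0) = \eta.
\ee
Its solutions are required to be locally absolutely continuous in $X$ and to satisfy $\|w\|_1 < \infty$.

\begin{proposition} \label{P:linear}
There is $\rho_0 > 0$ such that the following hold whenever $0 < \rho \le \rho_0$, $u \in \Gamma_\rho$, $0 \le r \le n-1$, $\eta \in X^r_+$ and $[f]_r < \infty$.
\begin{enumerate}
\item Problem \eqref{E:linear} has at most one solution, and $\|w\|_r \le C (|\eta|_r + [f]_r)$.
\item If $r \ge 1$, the solution exists and is continuous in $X^r$. If also $f = 0$, then $\|w_-\|_r \le C \rho |\eta|_r$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{S:linear}.

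\subsection{Proof of Theorem \ref{T:UM}} \label{SS:proof}

Given $\xi \in X^n_+$ and $u \in \Gamma_\rho$, let $v$ be the solution of
\be \label{E:v}
v' = \CA(u) v, \qquad v_+(0) = A\xi + \Pi_+ N(u(0)),
\ee
provided by Proposition \ref{P:linear} with $r = n-1$. Define
\be \label{E:T}
\CT_\xi u = (A - \lambda)^{-1} \big( v - \lambda V - N(u) \big), \qquad V(t) = \int_{-\infty}^t v \, d\tau.
\ee

\begin{lemma} \label{L:contraction}
There are $M, \rho_1 > 0$ such that, if $0 < \rho \le \rho_1$ and $|\xi|_n, |\wt\xi|_n \le \rho/M$, then $\CT_\xi \Gamma_\rho \subset \Gamma_\rho$ and
\be \label{E:contraction}
\|\CT_\xi u - \CT_{\wt\xi} \wt u\|_{n-1} \le C |\xi - \wt\xi|_{n-1} + \tfrac12 \|u - \wt u\|_{n-1}, \qquad u, \wt u \in \Gamma_\rho.
\ee
\end{lemma}

\begin{proof}
By \eqref{E:N}, \eqref{E:weights} and Proposition \ref{P:linear},
\[
\|N(u)\|_{n-1} \le C\rho^2, \qquad \|v\|_{n-1} + \|V\|_{n-1} \le C (|\xi|_n + \rho^2).
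\]
The path $v - \lambda V - N(u)$ is locally Lipschitz in $X^{n-2}$, and
\be \label{E:T'}
(A - \lambda) (\CT_\xi u)' = (\CA(u) - \lambda) v - (\CA(u) - A) u'.
\ee
Since $(A-\lambda)^{-1}$ gains one derivative, \eqref{E:T} and \eqref{E:T'} give
\[
\|\CT_\xi u\|_n + \|(\CT_\xi u)'\|_{n-1} \le C_1 (|\xi|_n + \rho^2).
\]
Thus $\CT_\xi \Gamma_\rho \subset \Gamma_\rho$ if $M = 2C_1$ and $\rho_1 \le 1/M$.

Let $\wt v$ correspond to $(\wt\xi, \wt u)$. Then $v - \wt v$ solves \eqref{E:linear} with
\[
f = (\CA(u) - \CA(\wt u)) \wt v, \qquad \eta = A(\xi - \wt\xi) + \Pi_+ \big( N(u(0)) - N(\wt u(0)) \big).
\]
As $\|\wt v\|_{n-1} \le C\rho$, Proposition \ref{P:linear} with $r = n-2$ and \eqref{E:N} yield
\[
\|v - \wt v\|_{n-2} + \|N(u) - N(\wt u)\|_{n-2} \le C |\xi - \wt\xi|_{n-1} + C\rho \|u - \wt u\|_{n-1}.
\]
Applying $(A-\lambda)^{-1}$ gives \eqref{E:contraction} for small $\rho_1$.
\end{proof}

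\begin{lemma} \label{L:fixed}
For $\rho_1$ small, $u \in \Gamma_{\rho_1}$ is a fixed point of $\CT_\xi$ if and only if it solves \eqref{E:PDE} with $u_+(0) = \xi$. In that case $u \in C^0_t X^n \cap C^1_t X^{n-1}$.
\end{lemma}

\begin{proof}
If $u$ is such a solution, then $u' = F(u)$ solves \eqref{E:v} by the chain rule. By uniqueness $v = F(u)$ and $V = u$, so $\CT_\xi u = u$.

Conversely, let $\CT_\xi u = u$. Then \eqref{E:T'} reads $(\CA(u) - \lambda)(u' - v) = 0$. Hence $u' = v$, and so $u = V \in C^1_t X^{n-1}$. Now \eqref{E:T} reads $F(u) = v$, which is \eqref{E:PDE}. Comparing $\Pi_+ F(u(0))$ with $v_+(0)$ in \eqref{E:v} gives $A u_+(0) = A\xi$. By \eqref{E:diss} at $u=0$ and $\lambda > 0$, $A$ is injective on $X^1_+$, so $u_+(0) = \xi$. Finally, \eqref{E:T} and \eqref{E:N} imply
\[
|u(t) - u(s)|_n \le C |(v - \lambda V)(t) - (v - \lambda V)(s)|_{n-1} + C\rho_1 |u(t) - u(s)|_n.
\]
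Absorbing the last term shows that $u$ is continuous in $X^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:UM}]
{\it Existence and uniqueness.} Small solutions satisfy $|u'|_{n-1} = |F(u)|_{n-1} \le C|u|_n$. So we can choose $\delta \le \rho_1/M$ such that every solution with $\|u\|_n \le 2M\delta$ lies in $\Gamma_{\rho_1}$. For $|\xi|_n < \delta$, Lemma \ref{L:contraction} gives a unique fixed point $u^\xi$ of $\CT_\xi$ in $\Gamma_{\rho_1}$, and it lies in $\Gamma_\rho$ for every positive $\rho \in [M|\xi|_n, \rho_1]$. Put $q_+(\xi) = u^\xi_-(0)$. With Lemma \ref{L:fixed}, this proves statement (1) except for its last sentence.

{\it Other rates.} We claim that a solution $u$ which decays in $X^n$ at one rate $\mu \in \Lambda$ decays at every rate $\nu \in \Lambda$. We may assume $\nu > \mu$. For $t_0 \ll -1$, the previous step with rate $\nu$ gives a solution $\wt u$ with $\wt u_+(0) = u_+(t_0)$ and $|\wt u(t)|_n \le C |u_+(t_0)|_n e^{\nu t}$. Both $\wt u$ and $u(\cdot + t_0)$ lie in the uniqueness class for the rate $\mu$, so they coincide. This proves the claim and completes (1). It also gives (5), because $u(\cdot + t)$ then lies in the class \eqref{E:class} for all $t \ll -1$.

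{\it Invariance.} In (2), the shift $u^\xi(\cdot + t)$ lies in the class \eqref{E:class}, so uniqueness applies. In (3), consider the continuous function $m(t) = \|u^\xi(\cdot + t)\|_n$ on $[0,T)$. Whenever $m(t) \le 2M\delta$, uniqueness shows that $u^\xi(\cdot + t)$ is the solution attached to $u^\xi_+(t)$, and then $m(t) < M\delta$ by \eqref{E:decay}. Since $m(0) < M\delta$, this holds on all of $[0,T)$.

{\it Estimates.} Inequality \eqref{E:Lip} follows from \eqref{E:contraction}. For $\xi \ne 0$ take $\rho = M|\xi|_n$. Proposition \ref{P:linear}(2) gives $\|v_-\|_{n-1} \le C\rho^2$, and applying $\Pi_-$ to \eqref{E:T} gives $|q_+(\xi)|_n \le C\rho^2$.

Write $u = u^\xi$, $\wt u = u^{\wt\xi}$, and let $U^\xi \eta$ be the solution of \eqref{E:linear} with $f = 0$. The path $\wt u - u - U^\xi(\wt\xi - \xi)$ solves \eqref{E:linear} with zero boundary value and source $F(\wt u) - F(u) - \CA(u)(\wt u - u)$. The path $(U^{\wt\xi} - U^\xi)\eta$ does so with source $(\CA(\wt u) - \CA(u)) U^{\wt\xi}\eta$. By \eqref{E:AK}, \eqref{E:Lip} and Proposition \ref{P:linear} with $r = n-2$,
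\be \label{E:C11}
\begin{split}
\|\wt u - u - U^\xi(\wt\xi - \xi)\|_{n-2} &\le C |\wt\xi - \xi|_{n-1}^2, \\
\|(U^{\wt\xi} - U^\xi)\eta\|_{n-2} &\le C |\wt\xi - \xi|_{n-1} |\eta|_{n-1}.
\end{split}
\ee
Thus $q_+$ is $C^{1,1}$ into $X^{n-2}$, with $\BD q_+(\xi)\eta = \Pi_- (U^\xi \eta)(0)$. For $|\xi|_n < \delta'$, Proposition \ref{P:linear}(2) gives $|\BD q_+(\xi)\eta|_{n-1} \le C\delta' |\eta|_{n-1}$. Integrate along the segment from $\xi$ to $\wt\xi$. Since closed balls of $X^{n-1}$ are closed and convex in $X^{n-2}$, we obtain the second bound in \eqref{E:q}.
\end{proof}

\subsection{Smoothness of stable and unstable manifolds} \label{SS:smooth}

For $1 \le m \le r \le n-1$ we introduce the following condition.

\begin{enumerate}
\item[(S$_{m,r}$)] $F \in C^m(\CO, X^{n-1-m})$, and its derivatives extend to multilinear operators with the following bounds. If $u, \wt u \in \CO$, if $k_1, \dots, k_l$ are positive integers with sum $k$, and if $|w_j|_{r+1-k_j} \le 1$, then
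\begin{align}
|\BD^l F(u)(w_1, \dots, w_l)|_{r+1-k} &\le C, && 2 \le l \le m, \ k \le m+1, \label{E:S1} \\
|(\BD^l F(\wt u) - \BD^l F(u))(w_1, \dots, w_l)|_{r-k} &\le C |\wt u - u|_{n-1}, && 1 \le l \le k \le m. \label{E:S2}
\end{align}
\end{enumerate}
Only a small neighborhood of $0$ matters, and there (S$_{1,r}$) is a consequence of (D.3).

\begin{theorem} \label{T:smooth}
In the setting of Theorem \ref{T:UM}, assume (S$_{m,n-1}$). Then $q_+ \in C^{m,1}(X^n_+(\delta), X^{n-1-m}_-)$. For each $r$ such that (S$_{m,r}$) holds, and for $\xi, \wt\xi \in X^n_+(\delta)$,
\begin{align}
|\BD^m q_+(\xi)|_{\BBL(\otimes_{j=1}^m X^r_+, X^{r+1-m}_-)} &\le C, \label{E:Dm} \\
|\BD^m q_+(\wt\xi) - \BD^m q_+(\xi)|_{\BBL(\otimes_{j=1}^m X^r_+, X^{r-m}_-)} &\le C |\wt\xi - \xi|_{n-1}. \label{E:DmLip}
\end{align}
If \eqref{E:extra} holds, then also $|\BD q_+(\xi)|_{\BBL(X^r_+, X^r_-)} \le C |\xi|_{n-1}$ for $1 \le r \le n-1$.
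\end{theorem}

\begin{proof}
Let $u = u^\xi$, and fix $\eta_1, \dots, \eta_m$ in the unit ball of $X^r_+$. For nonempty $I \subset \{1, \dots, m\}$ define $U_I$, by induction on $|I|$, through the formally differentiated equation
\be \label{E:UI}
U_I' = \sum \BD^l F(u)(U_{J_1}, \dots, U_{J_l}), \qquad \Pi_+ U_I(0) = \begin{cases} \eta_i, & I = \{i\}, \\ 0, & |I| \ge 2. \end{cases}
\ee
The sum is over all partitions $\{J_1, \dots, J_l\}$ of $I$. The term with $l=1$ is $\CA(u)U_I$, so this is a problem of the form \eqref{E:linear}. All source terms below have at least two decaying factors, so \eqref{E:weights} applies to them.

{\it Bounds.} By \eqref{E:S1} with $k = |I|$ and Proposition \ref{P:linear}, $U_I$ exists and
\be \label{E:UI-1}
\|U_I\|_{r+1-|I|} \le C.
\ee
Here the source is measurable in $X^{r+1-|I|}$: it is bounded there and continuous in $X^{r-|I|}$, hence weakly continuous.

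{\it Increments.} Let $\Delta$ denote the increment from $\xi$ to $\wt\xi$, and put $s = |\wt\xi - \xi|_{n-1}$. Then $\|\Delta u\|_{n-1} \le Cs$ by \eqref{E:Lip}. The path $\Delta U_I$ solves \eqref{E:linear} with $\eta = 0$. After telescoping, each source term contains one increment. If it is the increment of $\BD^l F(u)$, use \eqref{E:S2} with $k = |I|$. If it is $\Delta U_J$ with $J \subsetneq I$, use \eqref{E:S1} with $k = |I|+1$. By induction,
\be \label{E:UI-2}
\|\Delta U_I\|_{r-|I|} \le Cs.
\ee

{\it Differentiability.} Now take $r = n-1$ and $\eta_m = \wt\xi - \xi$. For nonempty $I \subset \{1, \dots, m-1\}$ put $R_I = \Delta U_I - U_{I \cup \{m\}}$, and let $R_\emptyset = \Delta u - U_{\{m\}}$. We claim that
\be \label{E:UI-3}
\|R_I\|_{n-2-|I|} \le Cs^2.
\ee
For $I = \emptyset$ this is \eqref{E:C11}. Each partition of $I \cup \{m\}$ arises from a unique partition of $I$, by adding $m$ to one block or as a new block. Subtracting the equations \eqref{E:UI} and telescoping twice, we find that $R_I$ solves \eqref{E:linear} with $\eta = 0$ and with source terms of four kinds:
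\begin{itemize}
\item $\BD^l F(u)(U_{J_1}, \dots, R_{J_i}, \dots, U_{J_l})$ with $l \ge 2$, and $\BD^{l+1} F(u)(R_\emptyset, U_{J_1}, \dots, U_{J_l})$;
\item terms containing two increments $\Delta U_{J_i}$ and $\Delta U_{J_j}$;
\item terms containing the increment of $\BD^l F(u)$ and one $\Delta U_{J_i}$;
\item $\int_0^1 \big( \BD^{l+1} F(u + \tau \Delta u) - \BD^{l+1} F(u) \big)(\Delta u, U_{J_1}, \dots, U_{J_l}) \, d\tau$.
\end{itemize}
The Taylor formula behind the last term holds for arguments in $X^{n-1}$ and extends by density. Estimate the first two kinds by \eqref{E:S1} with $k = |I|+2$, and the last two by \eqref{E:S2} with $k = |I|+1$. By \eqref{E:UI-1}, \eqref{E:UI-2} and the induction hypothesis, each is at most $Cs^2 e^{2\lambda t}$ in $X^{n-2-|I|}$. Proposition \ref{P:linear} gives \eqref{E:UI-3}.

It follows that $q_+$ is $m$ times differentiable into $X^{n-1-m}$, with
\[
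\BD^j q_+(\xi)(\eta_1, \dots, \eta_j) = \Pi_- U_{\{1, \dots, j\}}(0), \qquad 1 \le j \le m.
\]
By uniqueness in Proposition \ref{P:linear}, $U_I$ does not depend on $r$. So \eqref{E:UI-1} and \eqref{E:UI-2} give \eqref{E:Dm} and \eqref{E:DmLip}.

Finally, let $w = U^\xi \eta$. Then $w_-$ solves \eqref{E:linear} with zero boundary value and $f = \CK(u)(w_+ - w_-)$. Under \eqref{E:extra}, we have $[f]_r \le C \|u\|_{n-1} \|w\|_r \le C |\xi|_{n-1} |\eta|_r$, by \eqref{E:Lip} with $\wt\xi = 0$. This proves the last assertion.
\end{proof}

\begin{remark} \label{R:B5}
Assumption (B.5) of \cite{SZ26} provides \eqref{E:S1} and \eqref{E:S2} for $k \le m_0$ and all $r_0 \le r \le n-1$. It therefore gives (S$_{m,r}$) for $m < m_0$. For $m = m_0 \ge 2$ we also need \eqref{E:S1} with $k = m_0+1$, and this follows from (B.5) in two cases.

a.) If $r > r_0$, lower some $k_j \ge 2$ by one and use \eqref{E:S1} with the index $r-1$.

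b.) Let $r = n-1$. If some $k_j = 1$, the bound follows by differentiating \eqref{E:S2} for $\BD^{l-1} F$ in the direction $w_j$. Otherwise, interpolate between the cases where $(k_1, k_2)$ is replaced by $(1, k_1+k_2-1)$ and by $(k_1+k_2-1, 1)$. This is legitimate by the bilinear interpolation theorem \cite[Theorem 4.4.1]{BL76}, because the $X^j$ form a complex interpolation scale. Indeed $X^j = Dom(T^j)$, where $T = (\Pi_+ - \Pi_-)(A - \lambda)$ is invertible and maximal accretive by Lemma \ref{L:pre}, and such operators satisfy $[Dom(T^a), Dom(T^b)]_\theta = Dom(T^{(1-\theta)a + \theta b})$ \cite[Chapter 4]{Lu18}.

Hence (B.5) yields $q_+ \in C^{m,1}$ for all $m \le m_0$. It also yields \eqref{E:Dm} for all $r \ge r_0$, since \eqref{E:UI-1} uses only $k \le m$. We thus recover all of \cite[Theorem 2.9]{SZ26}, with one reservation. When $m_0 \ge 2$ and $r_0 < n-1$, we obtain \eqref{E:DmLip} at the endpoint $(m,r) = (m_0, r_0)$ only by assuming \eqref{E:S1} for $k = m_0+1$. The proof of \cite[Lemma 2.11]{SZ26} uses the same inequality, in estimating the difference of the source terms.
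\end{remark}

\appendix

\section{The linear problem} \label{S:linear}

Here we prove Proposition \ref{P:linear}. Replace $w$ and $f$ by $e^{-\lambda t} w$ and $e^{-\lambda t} f$. The norms $\|w\|_r$ and $[f]_r$ become $\sup |w|_r$ and $\int |f|_r \, dt$, and \eqref{E:linear} becomes
\[
w' = B(t) w + f, \qquad w_+(0) = \eta,
\]
where
\[
B = \CA(u) - \lambda = P + K, \qquad P = \CP(u) - \lambda, \qquad K = \CK(u).
\]
Write $|w|_{(t)}^2 = (w,w)_{u(t)}$. Since $u \in \Gamma_\rho$, the norm of $K(t) \in \BBL(X)$ is at most $C\rho e^{\lambda t}$. So are the rates of change of $(\cdot,\cdot)_{u(t)}$, of $P(t) \in \BBL(X^1, X)$, and of $B(t)^{-r} \in \BBL(X, X^r)$ for $r \le n-1$. All these quantities have time integral at most $C\rho$.

\vspace{0.08in} \noindent {\bf Step 1. The energy estimate.}
A solution satisfies $w_\pm' = P w_\pm + \Pi_\pm(Kw + f)$. By \eqref{E:diss}, for a.~e.~$t$,
\[
\pm \frac{d}{dt} |w_\pm|_{(t)} \ge c |w_\pm|_{(t)} - C \big( \rho e^{\lambda t} |w|_0 + |f|_0 \big).
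\]
Integrate the inequality for $w_+$ over $[t,0]$. Integrate the one for $w_-$ over $[s,t]$ and let $s \to -\infty$; the term $e^{-c(t-s)} |w_-(s)|_{(s)}$ disappears because $w$ is bounded. We obtain
\[
\sup |w|_0 \le C \Big( |\eta|_0 + \int |f|_0 \, dt + \rho \sup |w|_0 \Big).
\]
For small $\rho$ this proves the estimate for $r = 0$, and with it uniqueness.

\vspace{0.08in} \noindent {\bf Step 2. An approximate solution.}
Let $1 \le r \le n-1$ and $d = |\eta|_r + \int |f|_r \, dt$. We construct a path $w$, locally Lipschitz in $X^r$, with
\be \label{E:approx}
\sup |w|_r \le Cd, \qquad |w_+(0) - \eta|_r + \int |w' - Bw - f|_r \, dt \le C\rho d,
\ee
and with $\sup |w_-|_r \le C\rho d$ if $f = 0$.

By density, choose $\zeta \in X^1_+$ and a compactly supported continuous $g : (-\infty, 0] \to X^1$ such that
\[
|\zeta - (A-\lambda)^r \eta|_0 + \int |g - B^r f|_0 \, dt \le \rho d.
\]
Take $g = 0$ if $f = 0$. For $h > 0$ put $t_k = -kh$, and let $P_h(t) = P(t_k)$ on $(t_{k+1}, t_k]$. By Lemma \ref{L:pre} and the Lumer--Phillips theorem, $\mp P(t_k)$ generates a contraction semigroup on $(X_\pm, |\cdot|_{(t_k)})$. We can therefore solve
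\[
y' = P_h y + g
\]
one interval at a time: $y_+$ backward from $y_+(0) = \zeta$, and $y_-$ forward, starting from $0$ to the left of the support of $g$. The path $y$ is continuous in $X^1$ and piecewise $C^1$ in $X$.

Each semigroup commutes with its generator, so it contracts both norms $|P(t_k)^j \cdot|_{(t_k)}$, $j = 0, 1$. These are uniformly equivalent to $|\cdot|_j$. Between $t_{k+1}$ and $t_k$ they change by a factor at most $\exp \big( C\rho \int_{t_{k+1}}^{t_k} e^{\lambda t} dt \big)$, and the product of all these factors is bounded. Duhamel's formula thus gives, uniformly in $h$,
\[
\sup |y|_j \le C \Big( |\zeta|_j + \int |g|_j \, dt \Big), \qquad j = 0, 1.
\]
In particular $\sup |y|_0 \le Cd$. Since $y' - By - g = (P_h - P) y - Ky$, for $h$ small enough
\[
\int |y' - By - g|_0 \, dt \le C\rho \big( h \sup |y|_1 + \sup |y|_0 \big) \le C\rho d.
\]

Put $w = B^{-r} y$, so that $\sup |w|_r \le Cd$. As $B^{-r}$ commutes with $B$, and $A$ commutes with $\Pi_+$,
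\begin{align*}
w' - Bw - f &= B^{-r} (y' - By - B^r f) + (B^{-r})' y, \\
w_+(0) - \eta &= (A-\lambda)^{-r} \big( \zeta - (A-\lambda)^r \eta \big) + \Pi_+ \big( B(0)^{-r} - (A-\lambda)^{-r} \big) y(0).
\end{align*}
By \eqref{E:AK}, $|B(t)^{-r} - (A-\lambda)^{-r}|_{\BBL(X, X^r)} \le C\rho$, and \eqref{E:approx} follows. If $f = 0$, then $y_- = 0$. In that case $w_- = \Pi_- (B^{-r} - (A-\lambda)^{-r}) y$, and so $\sup |w_-|_r \le C\rho d$.

\vspace{0.08in} \noindent {\bf Step 3. The exact solution.}
Take $\rho_0$ so small that $C\rho \le 1/2$ in \eqref{E:approx}. Apply Step 2 to $(\eta, f)$, then to the errors it leaves, and so on. This produces paths $w^{(0)}, w^{(1)}, \dots$ with $\sup |w^{(k)}|_r \le C (C\rho)^k d$. Their sum $w$ converges uniformly in $X^r$, and the errors of the partial sums tend to $0$ in $X^r_+ \times L^1_t X^r$. Passing to the limit in the integrated equation in $X^{r-1}$, we see that $w$ is a solution. It is continuous in $X^r$, with $\sup |w|_r \le Cd$, and by Step 1 it is the only solution. If $f = 0$, then $w^{(0)}_-$ and $\sum_{k \ge 1} w^{(k)}$ are both bounded by $C\rho d$ in $X^r$. Hence $\sup |w_-|_r \le C\rho |\eta|_r$. \qed

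\end{document}
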